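\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\title{\bf Coarsening on percolation clusters:\\
a proof that the aging response does not decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising model on two dimensional critical percolation clusters, including the incipient infinite cluster, after a quench from infinite temperature. In the low temperature limit, we consider the ages at which barriers of height $2J(k+O(1))$ are crossed. We prove that a positive fraction of the sites then has a thermoremanent autoresponse bounded below by a positive constant, at time lags comparable with the age. Neither the fraction nor the constant depends on $k$. This excludes any positive value of the response exponent $a_\chi$. It establishes, for the local response, the long-term memory that has so far been seen only in simulations.
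\end{abstract}

\section{Introduction}

Aging systems are commonly classified by the function $X(C)$ of Cugliandolo and Kurchan \cite{CK}. It is the slope of the integrated response $\chi$ plotted against the autocorrelation $C$, and it equals one when the fluctuation-dissipation theorem holds. In mean field spin glasses, $X$ remains positive at time lags comparable with the age. It is found to vanish there in euclidean coarsening \cite{Barrat}, and in dilute ferromagnets above the percolation threshold \cite{PRR}.

Butaud and M\'elin \cite{BM} observed a different behavior at the threshold. On two clusters, of 294 and 836 sites, they measured a positive long time slope $X_0$. Burioni, Cassi, Corberi and Vezzani \cite{BCCV} later wrote the aging autoresponse as $t_w^{-a_\chi}f(t/t_w)$ and conjectured that $a_\chi=0$ on finitely ramified graphs. They confirmed this on large percolation clusters by simulating a dynamics without bulk flips. They also gave a heuristic argument, which assumes both the density of domain walls and the way a wall responds to a field. Exact results exist for the chain \cite{chain}. We know of no proof for percolation clusters, where the barriers are expected to grow like the logarithm of the domain size \cite{barriers}.

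The purpose of this article is to give one. We take bond percolation on $\Z^2$ at $p=1/2$, with law $\PP$. Distances are in the sup norm, and $B(r)=[-r,r]^2$. Let $\PP_R$ be $\PP$ conditioned on the origin being connected to $\partial B(R)$. Its limit $\PP_\infty$ is the law of the incipient infinite cluster \cite{KestenIIC}. The cluster of the origin carries the Hamiltonian
\[
\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j ,\qquad J>0 .
\]
The spins are initially independent and uniform, and each is updated at rate one by the heat-bath rule. We apply a field $h=uT$ at a site $x$ during $[t_1,t_2]$, and define
\[
\chi_x(t;t_1,t_2)=\frac Th\,\langle\sigma_x(t)\rangle ,\qquad \eps=e^{-2J/T}.
\]
The value $u=0$ stands for the linear response, which is the quantity measured in \cite{Barrat,BCCV}. Reversing one sublattice shows that $\chi_x$ is the same for the antiferromagnet.

\begin{theorem}\label{main}
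There are constants $c>0$ and $M$ with the following property. Let $k$ be a large enough integer, and let $R\le\infty$ be large enough given $k$. With $\PP_R$-probability at least $c$, the cluster determines an integer $\kappa\in(k,k+M)$ and a number $\theta$, with $|\ln\theta|\le Mk^2$, such that
\begin{equation}\label{eq-main}
\liminf_{T\to0}\ \chi_0(t;\alpha t,\alpha' t)\ \ge\ c\,(\alpha'^2-\alpha^2),
\qquad t=y\,\theta\,\eps^{-\kappa},
\end{equation}
for all $0\le\alpha<\alpha'\le1$, $y\in[1/e,1]$ and $u\in(0,1]$. If $R<\infty$, the bound also holds for $u=0$.
\end{theorem}

The dynamics is monotone, so $\chi_0\ge0$ on every cluster. Moreover, $(\kappa,\lfloor\ln\theta\rfloor)$ takes $O(k^2)$ values. Fatou's lemma therefore gives two bounds on the disorder average $\overline\chi$ of $\chi_0$.

\begin{corollary}\label{cor}
Under the same conditions, and with a smaller constant $c$,
\[
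\liminf_{T\to0}\int_{\eps^{-k}}^{\eps^{-k-M}}
\overline\chi(t;\alpha t,\alpha't)\,\frac{dt}{t}\ \ge\ c\,(\alpha'^2-\alpha^2).
\]
There are also non random $\theta$ and $\kappa\in(k,k+M)$ such that, at $t=\theta\eps^{-\kappa}$,
\[
\liminf_{T\to0}\ \overline\chi(t;\alpha t,\alpha't)\ \ge\ c\,(\alpha'^2-\alpha^2)\,k^{-2}.
\]
\end{corollary}

The case $\alpha=0$ is the thermoremanent experiment with $t_w=\alpha't$. Since $C\le1$, (\ref{eq-main}) bounds from below the ratio $\chi/C$, which is the local version of $X_0$. The case $\alpha'=1$ is the zero-field-cooled experiment of \cite{BCCV}. The point of these bounds is their dependence on $k$. The length $L_k$ at which barriers $2Jk$ appear grows exponentially with $k$ (section \ref{sec-scale}). Hence $\overline\chi$ can decay neither as a power of the age nor as a power of this length.

The response will come from a domain wall trapped between two frozen regions. The main difficulty is to show that the quench produces such walls at all scales, since earlier stages of the dynamics might have aligned the two regions. We solve it by finding parts of the cluster which order by themselves and then shield their neighbors.

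The article is divided as follows. Sections \ref{sec-barriers} and \ref{sec-dyn} describe these parts and their dynamics. Section \ref{sec-trap} computes the response of a trapped wall. These three sections involve no disorder. Section \ref{sec-scale} controls the barriers of percolation clusters, and section \ref{sec-density} shows that a positive fraction of the sites lies in traps. Throughout, $c$ and $C$ are positive constants, independent of $k$, which may change from line to line.

\section{Energy barriers}\label{sec-barriers}

In this section, we exhibit graphs that order much faster than they reverse.

\subsection{Definitions}

We identify a configuration on a finite graph $G$ with its set $U$ of up spins. Its energy, in units of $2J$, is the number $H(U)$ of broken edges. It satisfies
\begin{equation}\label{submod}
H(U\cup V)+H(U\cap V)\le H(U)+H(V).
\end{equation}
The \emph{rise} of a sequence of single flips is its maximal energy minus its initial energy. The \emph{barrier} $\Phi(G)$, or cutwidth, is the minimum over orderings of the vertices of $\max_iH(U_i)$, where the $U_i$ are the initial segments. We use three properties.
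\begin{itemize}
\item[(B1)] $\Phi$ increases with the graph and is the maximum over its components. Deleting $f$ edges lowers it by at most $f$.
\item[(B2)] Split the vertices into $V_1,\dots,V_n$, with $f_i$ edges between $V_i$ and $V_{i+1}$ and no other edges between the parts. Then $\Phi(G)\le\max_i\{\Phi(V_i)+f_{i-1}+f_i\}$.
\item[(B3)] Every sequence of flips between the two uniform states reaches $H\ge\Phi(G)$.
\end{itemize}
The first two are immediate. For the third we recall the argument of \cite{BS}. Consider sequences $(U_i)$ of a given length from the empty set to the full set, with $|U_i\setminus U_{i-1}|\le1$ and a given bound on $H$. Minimize $\sum H(U_i)$, and then $\sum|U_i|$. Suppose $U_{i-1}\not\subset U_i$. By (\ref{submod}), we could improve the sequence by replacing either $U_i$ by $U_{i-1}\cup U_i$, or $U_{i-1}$ by $U_{i-1}\cap U_i$. The optimal sequence is therefore increasing.

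A \emph{block} is a finite connected induced subgraph joined to the rest of the graph by exactly two edges, its left and right \emph{ports}. A \emph{cut edge} is an edge, ports included, used by every path that traverses the block. Cut edges are linearly ordered, and the part between two of them is again a block. A block lies \emph{in series} in another if its ports are cut edges of the latter.

For integers $a<b$, a block $W$ is an \emph{$(a,b)$-plug} if:
\begin{itemize}
\item[(P1)] $\Phi(W)\ge b+3$;
\item[(P2)] whatever the outside spins, every non uniform configuration of $W$ can be brought to a uniform one of strictly lower energy, with rise at most $a$.
\end{itemize}
The energy here includes the ports. We write $H_W$ for the energy without them. A plug has one more property.
\begin{itemize}
\item[(P3)] Let $s$ be a uniform state of $W$, and let $\sigma\ne s$ be reachable from $s$ through configurations with $H_W<\Phi(W)$. Then resetting $\sigma$ to $s$ strictly lowers the energy, whatever the outside spins.
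\end{itemize}
Indeed, the worst case has both outside spins opposite to $s$, so that $s$ has energy 2. By (B3), $\sigma$ is not uniform. If its energy were at most 2, (P2) would lead from $\sigma$ to $-s$ with $H_W\le a+2<\Phi(W)$. This contradicts (B3).

\subsection{Arrays are plugs}

\begin{lemma}\label{array}
Let $k\ge1$ and $w\ge0$ be integers, and let $m>2w+20$ be even. Let a block be partitioned into connected pieces forming an array of $m$ rows and $2m$ columns, with one edge between neighboring pieces and none between other pieces. Assume that the ports are attached to the two bottom corner pieces, and that every piece has $k\le\Phi\le k+w$. Delete the cut edges, and let $W$ be the component containing the other pieces. Then $\Phi(W)\le k+w+m+4$, and $W$ is a $(k+w+m/2+6,\ k+m-4)$-plug.
\end{lemma}

\begin{proof}
The array is 2-connected. Hence the cut edges other than the ports lie in the two bottom corner pieces, and $W$ is the same array with these pieces trimmed. It has no internal cut edge. By Menger's theorem, two edge-disjoint paths join the inner ends of its ports. We regard rows and columns as connected subgraphs.

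\emph{Lower bound on $\Phi$.} Take any ordering of $W$. For each column, choose a step at which its top piece has at least $k$ broken edges, and consider the median of these steps. At that step at least $m$ columns contain an up spin, and at least $m$ contain a down spin. Suppose that at most $m-2$ edges are broken outside the corresponding top piece. Then some row is uniform, and all but $m-1$ columns are uniform and agree with it. This is a contradiction, so $\Phi(W)\ge k+m-1$.

\emph{Upper bound on $\Phi$.} Order $W$ column by column, each column piece by piece from the bottom, and each piece optimally. Let $n_i$ be the number of rows whose first piece lies in $U_i$ and whose last piece is disjoint from $U_i$. Then
\[
H_W(U_i)\le k+w+4+n_i\le k+w+m+4 .
\]

\emph{Property (P2) when $H_W(S)\ge3$.} Mark one site in the first piece of each row. By symmetry, we may assume that the configuration $S$ contains at least $m/2$ marked sites. At least $n_i-m/2$ rows then meet both $S\cap U_i$ and its complement. By (\ref{submod}),
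\[
H_W(S\cup U_i)-H_W(S)\le H_W(U_i)-H_W(S\cap U_i)\le k+w+4+m/2 .
\]
The ports add at most 2. The sequence $S\cup U_i$ ends in a uniform state, whose energy is at most 2.

\emph{Property (P2) when $H_W(S)\in\{1,2\}$.} At most two rows and two columns are not uniform, and the others share one sign. The set $U$ of opposite spins thus lies in at most four pieces. It can be reversed with rise at most $k+w+6$. Both edge-disjoint paths pass through a uniform column, so $H_W(S)$ is at least twice the number of ports ending in $U$. Hence this reversal strictly lowers the energy.
\end{proof}

\section{Low temperature dynamics}\label{sec-dyn}

We now show that an ordered plug transmits no information. All processes are built from the same clocks and random numbers. This coupling is monotone in the initial state, in the fields, and in the values of any spins held fixed \cite{Liggett}. ``With high probability'' (w.h.p.) refers to the limit $\eps\to0$ for a fixed block.

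\subsection{Spanning trees}

Consider a finite system, possibly with fixed spins, with generator $\LL$ and Gibbs weights $\pi(\sigma)=\eps^{H(\sigma)}e^{u\sigma_x}$. Join configurations that differ by one flip by the conductance $\pi(\sigma)\pi(\sigma')/(\pi(\sigma)+\pi(\sigma'))$. Join each $\sigma$ to an extra vertex $\partial$ by the conductance $\gamma\pi(\sigma)$. Weight each spanning tree by the product of its conductances.

We use Kirchhoff's formula \cite{LP}. The total weight is $Z(\gamma,u)=\det(\gamma-\LL)\prod_\sigma\pi(\sigma)$. The probability that the tree path from $\sigma$ to $\partial$ ends with the edge $\eta\partial$ is $\gamma(\gamma-\LL)^{-1}(\sigma,\eta)$. This is the law of the process at an exponential time of rate $\gamma$.

Take $\gamma=\zeta\eps^\kappa$ with $\zeta$ fixed. Each conductance is then of the order of a power of $\eps$. Its \emph{exponent} is $\max\{H(\sigma),H(\sigma')\}$ for a flip, and $H(\sigma)+\kappa$ for the edge $\sigma\partial$. W.h.p.\ the tree is a minimal spanning tree for these exponents. Tree expansions of this kind are classical in metastability \cite{FW}.

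\begin{lemma}\label{regular}
For a fixed finite system and $u$ near a fixed real $u_0$, the transition probabilities have derivatives in $\ln t$ and in $u$ that are bounded uniformly in $t$ and $\eps$, at each order.
\end{lemma}

\begin{proof}
At $u_0$ the spectrum of $\LL$ is real and non positive. Hence $|Z(\gamma,u_0)|\ge c'Z(|\gamma|,u_0)$ for $|\arg\gamma|\le3\pi/4$, where $c'$ depends only on the number of states. For complex $u$ with $|u-u_0|\le\delta$, the weight of each tree changes by a factor $1+O(\delta)$, uniformly in $\eps$. For small $\delta$, Kirchhoff's formula thus bounds $\gamma(\gamma-\LL)^{-1}$ uniformly in this sector.

Now write $e^{t\LL}=(2\pi i)^{-1}\int e^{\gamma t}(\gamma-\LL)^{-1}d\gamma$ along the two boundary rays, joined by an arc of radius $1/t$. This bounds $e^{t\LL}$ and its derivatives in $\ln t$. Cauchy's formula bounds the derivatives in $u$.
\end{proof}

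The transition probabilities at $t=\theta\eps^{-\kappa}$ are thus equicontinuous in $\ln\theta$. By uniqueness of the Laplace transform, an asymptotic identity between them holds, locally uniformly in $\theta>0$, once it holds at exponential times for every $\zeta>0$.

Call a configuration \emph{$a$-stable} if no configuration of lower energy can be reached from it with rise at most $a$.

\begin{lemma}\label{relax}
If $\kappa>a$, a finite system is $a$-stable w.h.p.\ at time $\theta\eps^{-\kappa}$, from any initial state.
\end{lemma}

\begin{proof}
If $\sigma$ is not $a$-stable, follow the flips to a lower configuration and then go to $\partial$. All exponents on this path are smaller than that of $\sigma\partial$. So $\sigma\partial$ belongs to no minimal tree.
\end{proof}

\begin{lemma}\label{decouple}
Let a block consist of an $(a,b)$-plug $W$, a block $I$ and an $(a',b)$-plug $W'$, in series. Any field acts in $I$. Start with $W$ and $W'$ each uniform, and let $\kappa\le b+1/2$. Then the law of the block at time $\theta\eps^{-\kappa}$ differs by $o(1)$ from its law when $W$ and $W'$ are held fixed. The error is uniform in the rest of the graph, which may be infinite or contain fixed spins.
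\end{lemma}

\begin{proof}
First fix the two outside spins. Let $\Omega_0$ be the set of configurations in which both plugs have their initial values. Let $\Omega_1$ be the set in which each plug is reachable from its initial value in the sense of (P3). Define a map $\Psi$ that resets both plugs on $\Omega_1$ and sends every other vertex to $\partial$. Let $\mathcal N$ be the subnetwork induced on $\Omega_0\cup\{\partial\}$. It is the network of the dynamics with fixed plugs.

We claim that $\Psi$ sends each edge outside $\mathcal N$ either to a point or to an edge of $\mathcal N$ with a strictly smaller exponent. Within $\Omega_1$, a flip in a plug is sent to a point. For flips in $I$, and for edges from $\Omega_1$ to $\partial$, the claim follows from (P3). A flip from $\sigma\in\Omega_1$ to $\sigma'\notin\Omega_1$ brings the internal energy of a plug to at least $b+3$. Then
\[
H(\Psi\sigma)+\kappa\le H(\sigma')-(b+3)+2+\kappa<H(\sigma') ,
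\]
as required. All remaining edges are sent to the point $\partial$.

In a minimal tree, the path between two vertices minimizes the largest exponent. It therefore cannot join two vertices of $\mathcal N$ using only edges outside $\mathcal N$, since its image under $\Psi$ would do better. So w.h.p.\ the tree restricts to a spanning tree of $\mathcal N$. Given this event the weights factorize, and the restriction is the weighted spanning tree of $\mathcal N$. This proves the lemma for fixed outside spins.

In general, the process lies between the two processes with both outside spins fixed down, or both fixed up. These are ordered and have the same law up to $o(1)$. Hence all three coincide w.h.p.\ at the given time.
\end{proof}

\subsection{Screens}

A \emph{screen of level $k$} is a block containing plugs $W_0,\dots,W_n$ in series, in this order, where $W_j$ is an $(a_j,a_{j+1})$-plug and $a_{n+1}=k$. Each plug orders before the previous one fails. Put $t_a=\eps^{-a-1/2}$.

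\begin{lemma}\label{screen}
Let a block contain in series a screen of level $k$, followed by a reversed screen with the same $a_j$ and plugs $W'_j$. Suppose that $W_0$ and $W_0'$ are initially uniform, with the same sign, and that there is no field. Let $\tilde\sigma$ be the process between $W_0$ and $W_0'$ when these are held fixed. Then w.h.p.\ $\sigma(t_k)=\tilde\sigma(t_k)$ between $W_n$ and $W_n'$, uniformly in the rest of the graph.
\end{lemma}

\begin{proof}
We show by induction that, at time $t_{a_{j+1}}$, the laws of $\sigma$ and $\tilde\sigma$ between $W_j$ and $W_j'$ agree up to $o(1)$. For $j=0$ this is Lemma \ref{decouple}. For $j\ge1$, Lemma \ref{relax} and (P2) show that $W_j$ and $W_j'$ are uniform w.h.p.\ in $\tilde\sigma(t_{a_j})$. By induction the same holds in $\sigma(t_{a_j})$. Lemma \ref{decouple} then applies to both processes up to $t_{a_{j+1}}$. Finally, $\sigma$ and $\tilde\sigma$ are ordered, so agreement in law implies equality w.h.p.
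\end{proof}

\section{Thermoremanent magnetization of a trapped wall}\label{sec-trap}

In this section, we prove (\ref{eq-main}) for the sites of a particular kind of block. A \emph{$(k,N)$-trap} is a block of at most $e^{Nk}$ sites which contains, in series and in this order,
\[
\text{screen},\quad S_+,\quad \text{reversed screen},\quad S_0,\quad
\text{screen},\quad S_-,\quad \text{reversed screen},
\]
and has the following properties.
\begin{itemize}
\item[(T1)] The screens have level $k$ and the same $a_j$. Their plugs $W_0$ have at most $N$ sites.
\item[(T2)] $S_0$ is an $(a,b)$-plug with $a\ge k$ and no internal cut edge. The two blocks between $S_0$ and $S_\pm$ have barrier at most $a-2$.
\item[(T3)] $S_\pm$ are $(a',b')$-plugs with $\Phi(S_0)+4\le b'\le k+N$. Each falls into components of barrier at most $k$ when at most $N$ suitable edges are deleted.
\item[(T4)] Let $n_-$ count the cut edges between $S_+$ and $S_0$, and $n_+$ those between $S_0$ and $S_-$. Then $1/N\le n_+/n_-\le N$.
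\end{itemize}

\begin{proposition}\label{response}
If the origin lies in the plug $S_0$ of a $(k,N)$-trap, then (\ref{eq-main}) holds with the stated bounds on $\kappa$ and $\theta$. The constants $c$ and $M$ depend only on $N$. The case $u=0$ is included if the cluster is finite.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Creation of the wall}

Suppose that the two plugs $W_0$ surrounding $S_+$ are initially up, which has probability at least $2^{-2N}$. Let $\tilde\sigma$ be as in Lemma \ref{screen}. By monotonicity and symmetry, each of its spins is up with probability at least $1/2$. By Harris's theorem, a monotone spin dynamics preserves positive association \cite{Liggett}. So, with probability at least $2^{-2N-4}$, all endpoints of the deleted edges in (T3) and of the ports of $S_+$ are up at time $t_k$.

A $k$-stable configuration with this property is up on all of $S_+$. Otherwise some component in (T3) would be non uniform. Turning it up in an optimal order would lower the energy, with rise at most $k$ by (\ref{submod}).

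The same holds for $S_-$ with the opposite sign. The two auxiliary processes use disjoint sets of clocks and initial spins. By Lemmas \ref{relax} and \ref{screen}, the event
\[
\mathcal E=\{S_+\text{ is up and }S_-\text{ is down at time }t_k\}
\]
therefore has probability at least $2^{-8N-8}-o(1)$.

\subsection{Reduction to two states}

Hold $S_+$ up and $S_-$ down, and consider the spins between them. A ground state has a single broken edge, which is a cut edge. There are thus $n_\pm$ ground states with $\sigma_0=\pm1$.

Every $a$-stable configuration is a ground state. Indeed $S_0$ is uniform by (P2), and each side block can be made uniform, with either sign, with rise at most $a$. For the same reason, ground states with equal $\sigma_0$ are connected through energies at most $a+1$.

Let $\kappa+1$ be the lowest energy at which the two groups of ground states are connected. By (B2) and (B3), $\Phi(S_0)\le\kappa+1\le\Phi(S_0)+4$. Hence $k\le a<\kappa<b'\le k+N$.

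On the time scale $\eps^{-\kappa}$ the system reduces to a two-state chain. Such reductions are standard \cite{BL}, and the proof is short here. For $\gamma=\zeta\eps^\kappa$, the function $f=\gamma(\gamma-\LL)^{-1}\sigma_0$ is bounded by one and minimizes
\[
\sum_{\text{flips }e}c_e(\nabla_ef)^2+\gamma\sum_\sigma\pi(\sigma)\,(f(\sigma)-\sigma_0)^2 ,
\]
where the $c_e$ are the conductances. Divide by $\eps^{\kappa+1}$ and let $\eps\to0$. Any limit of $f$ is constant across flips of exponent at most $\kappa$, and minimizes the limiting form among such functions. Its values $f_\pm$ on the two groups therefore minimize
\[
\mathcal C(u)\,(f_+-f_-)^2+\zeta\sum_\pm n_\pm e^{\pm u}(f_\pm\mp1)^2 .
\]
Here $\mathcal C(u)>0$ is the effective conductance between the groups. It is computed with the rescaled flips of exponent $\kappa+1$, after contracting those of lower exponent.

This is the resolvent of the chain that leaves the state $\pm$ at rate $\mathcal C(u)e^{\mp u}/n_\pm$. By Lemmas \ref{regular} and \ref{relax} and the Markov property, $\sigma_0$ converges to this chain at any finite set of times.

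The field changes each conductance by a factor between $e^{-u}$ and $e^u$. Hence $\mathcal C(u)=e^v\mathcal C(0)$ with $|v|\le u$. We define
\[
\theta^{-1}=\mathcal C(0)\,(n_+^{-1}+n_-^{-1}),\qquad \rho=\frac{n_+}{n_++n_-}.
\]
A configuration is determined by its broken edges, so $e^{O(k^2)}$ configurations have $H\le\kappa+1$. At $u=0$ the rescaled conductances equal $1/2$ or $1$. It follows that $|\ln\theta|=O(k^2)$.

\subsection{The response}

By monotonicity we may shorten the field pulse so that $\alpha\ge\alpha'/2$. This costs at most a factor $3/4$ in $\alpha'^2-\alpha^2$. Let $\sigma^h\ge\sigma$ be the coupled processes with and without the field. They agree until $\alpha t$, which exceeds $2t_k$ for small $\eps$. Since $\langle\sigma_0(t)\rangle=0$,
\begin{equation}\label{lower}
u\chi_0\ \ge\ \big\langle(\sigma^h_0(t)-\sigma_0(t))\,1_{\mathcal E}\big\rangle .
\end{equation}
On $\mathcal E$, apply Lemma \ref{decouple} to $S_\pm$ between the successive times $t_k$, $\alpha t/2$, $\alpha t$, $\alpha't$ and $t$. At time $\alpha t/2$ the spins between $S_\pm$ are w.h.p.\ in a ground state. From then on the two-state description applies.

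Measure the time $s$ in units of $\theta\eps^{-\kappa}$. Let $p$ and $p+\Delta$ be the probabilities of the state $+$ without and with the field. During the pulse,
\[
\dot\Delta=-\big(\rho e^{v+u}+(1-\rho)e^{v-u}\big)\Delta
+\rho\,(e^{v+u}-1)(1-p)+(1-\rho)(1-e^{v-u})\,p .
\]
Afterwards $\dot\Delta=-\Delta$. Both source terms are non negative.

For $\alpha y\le s\le1$, the unperturbed chain has run for a time at least $s/2$. Whatever its initial state, $p\ge\rho s/4$ and $1-p\ge(1-\rho)s/4$. The source is thus at least
\[
\tfrac12\rho(1-\rho)\,s\,e^v\sinh u\ \ge\ \rho(1-\rho)\,su/(2e).
\]
The damping rate is at most $e^2$, so
\[
\Delta(y)\ \ge\ \tfrac14\,e^{-e^2-1}\rho(1-\rho)\,u\,y^2(\alpha'^2-\alpha^2).
\]
With (T4) and (\ref{lower}), this proves (\ref{eq-main}) for $0<u\le1$.

On a finite cluster, Lemma \ref{regular} shows that $\chi_0$ differs from its value at $u=0$ by $O(u)$, uniformly in $\eps$. Letting $\eps\to0$ and then $u\to0$ gives the bound for the linear response. \qed

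\section{Barriers on percolation clusters}\label{sec-scale}

To build plugs we need pieces whose barriers are known up to a small additive error. This section provides that control. The lengths $d$, $r$, $R$ are powers of two.

\subsection{Standard estimates}

We use the following facts about critical percolation \cite{KestenIIC,Kesten,Nolin,BK,GPS}.
\begin{itemize}
\item[(E1)] Open or dual crossings of rectangles, and circuits in annuli, of fixed shape have probability at least $c$.
\item[(E2)] Split the edges into $E^+$, $E^-$ and $E^0$. If some events are increasing on $E^+$, decreasing on $E^-$, and depend on disjoint parts of $E^0$, then the probability of their intersection is at least the product of their probabilities. (Condition on $E^0$ and apply Harris's inequality.)
\item[(E3)] Let $\pi_1(r,R)$ and $\pi_4(r,R)$ be the probabilities of one open arm, and of four alternating arms, from $B(r)$ to $\partial B(R)$. Put $\pi_j(R)=\pi_j(1,R)$. For $r\le d\le R$ and some $\eta>0$,
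\begin{gather*}
\pi_j(r,R)\asymp\pi_j(r,d)\,\pi_j(d,R),\\
\pi_1(r,R)\ge c(r/R)^{1/2},\qquad \pi_4(r,R)\ge c(r/R)^{2-\eta}.
\end{gather*}
Requiring the four arms to land in prescribed, macroscopically separated corridors at both ends costs a bounded factor.
\item[(E4)] With probability at least $c$, at least $cr^2\pi_1(r)$ sites of $B(r)$ are joined to $\partial B(2r)$.
\end{itemize}

We also need a second moment estimate. Let $j\in\{1,4\}$ and $R\ge128r$. Suppose that events $A_z$, indexed by $z\in16r\Z^2\cap B(R/4)$, satisfy
\begin{equation}\label{moments}
\PP(A_z)\ge cq\,\pi_j(r,R),\qquad
\PP(A_z\cap A_{z'})\le Cq^2\,\pi_j(r,|z-z'|)^2\,\pi_j(|z-z'|,R).
\end{equation}
Put $\mu=q(R/r)^2\pi_j(r,R)$. The mean number of events that occur is at least $c\mu$. By (E3), the sum over distinct pairs is at most $C\mu^2\sum_{d\le R}(d/R)^2/\pi_j(d,R)\le C\mu^2$. The Paley--Zygmund inequality gives
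\begin{equation}\label{PZ}
\PP\big(\text{at least $\max(1,c\mu)$ of the $A_z$ occur}\big)\ge c\min(1,\mu).
\end{equation}

\subsection{The length associated with a barrier}

For $k\ge1$, a \emph{$k$-seed} in $B(r)$ is a connected open subgraph of $B(r)$ which has $\Phi\ge k$ and is joined to $\partial B(2r)$. Let $s_k(r)$ be the probability that there is one. We set $s_k=1$ for $k\le0$.

Let $A_z$ require a $k$-seed in $z+B(r)$, an open circuit around this box inside $z+B(2r)$, and an open path from this box to $\partial B(2R)$. Then (\ref{moments}) holds with $j=1$ and $q=s_k(r)$, by (E2) and by independence on disjoint annuli. Hence, for some $c_1\in(0,1)$,
\begin{equation}\label{amp-seed}
s_k(R)\ge c_1\min\{1,(R/r)^{3/2}s_k(r)\},\qquad R\ge128r .
\end{equation}
We define $L_k$ as the least $r$ with $s_k(r)\ge c_1$. It is finite, non decreasing and unbounded. By (\ref{amp-seed}), applied in the second case with $R=L_k/2$, there is a constant $K_1$ such that
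\begin{equation}\label{seeds}
s_k(r)\ge c_1\ \text{ for } r\ge K_1L_k,\qquad
s_k(r)\le C(r/L_k)^{3/2}\ \text{ for all } r .
\end{equation}
We also have
\begin{equation}\label{doubling}
L_{k+1}\le CL_k .
\end{equation}
This follows from the three-branch argument of graph searching \cite{Parsons}. By (E1) and (E2), with probability at least $c$ a box of size $CL_k$ contains three disjoint $k$-seeds, any two of which are joined avoiding the third, and which are all joined to twice that distance. Take any ordering of this graph, and for each seed a step at which it has at least $k$ broken edges. At the middle one of these steps, one of the other two seeds contains an up spin and the last contains a down spin. The path between them has a further broken edge. Thus $s_{k+1}(CL_k)\ge c$, and (\ref{amp-seed}) gives (\ref{doubling}).

\subsection{High barriers are not carried by small regions}

A \emph{cell} is a pair $(z,d)$ with $z\in d\Z^2$. It covers $z+B(d)$. Let $f(z,d)$ be the maximal number of edge-disjoint open paths from $z+B(d)$ to the outside of $z+B(2d)$. By Menger's theorem, some vertex set $Q(z,d)$ lying between these two boxes has exactly $f(z,d)$ outgoing open edges.

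For an open subgraph $G$, put $\varphi(z,d)=\Phi(G\cap(z+B(2d)))$. If a family of cells covers a set $V$, deleting their outgoing edges gives
\begin{equation}\label{cover}
\Phi(G\cap V)\le\max\varphi+\sum f ,
\end{equation}
where the maximum and the sum run over the family.

The variable $f$ has a gaussian tail, as does the number of spanning clusters \cite{Aizenman}:
\begin{equation}\label{gauss}
\PP(f(z,d)\ge j)\le Ce^{-cj^2}.
\end{equation}
To see this, note first that $f$ has an exponential tail, uniformly in $d$, by (E1) and the BK inequality \cite{BK}. Fix a small $\delta$ and let $j$ be large. Since $f\le Cd$, we may choose $d'$ with $d/d'$ of order $\delta j$. The annulus contains $c\delta j$ concentric rings of at most $C\delta j$ cells of scale $d'$, with different rings depending on disjoint sets of edges. If $f(z,d)\ge j$, then the $f(z',d')$ add up to at least $j$ on every ring. On one ring these variables have a bounded range of dependence, so this has probability at most $e^{C\delta j-cj}\le e^{-cj/2}$. Multiplying over the rings gives (\ref{gauss}).

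\begin{lemma}\label{small}
For large $k$ and all $r$, $s_k(r)\le C(r/L_k)^{5/2}$.
\end{lemma}

\begin{proof}
Let $G$ be a $k$-seed in $B(r)$. For $d\ge2$, let $F(z,d)$ be the sum of $f(z',d')$ over $d'\in\{d/2,d,2d\}$ and $|z'-z|\le1000d$. Call a cell \emph{heavy} if $\varphi+3F\ge k$, and \emph{light} otherwise. For large $k$, cells of scale 2 are light. We claim that $B(Cr)$ contains two heavy cells of some scale $d\le r$, at a distance between $20d$ and $300d$.

Suppose not. Put $d_i=2^{-i}r$. Starting from the heavy cell $(0,r)$, choose heavy cells $(z_i,d_i)$ with $|z_{i+1}-z_i|\le30d_i$ for as long as possible. Let $n$ be the last index. Let $Q_i$ be the union of the $Q(z,d_i)$ with $|z-z_i|\le100d_i$. Then
\[
z_i+B(101d_i)\subset Q_i\subset z_i+B(102d_i),\qquad Q_{i+1}\subset z_i+B(81d_i).
\]
So the sets $Q_{i-1}\setminus Q_i$ and $Q_n$ split $G$ as in (B2).

The set $Q_{i-1}\setminus Q_i$ is covered by cells of scale $d_i$ at distances from $z_i$ between $100d_i$ and $265d_i$. These are light by assumption. The set $Q_n$ is covered by cells of scale $d_n$ at distances from $z_n$ between $20d_n$ and $102d_n$, together with cells of scale $d_{n+1}$ within $30d_n$ of $z_n$. These are light as well, the latter by the choice of $n$.

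For each part, the sum in (\ref{cover}) and the number of edges to each adjacent part are at most $F$ of any covering cell. Hence (\ref{cover}) and (B2) give $\Phi(G)<k$. This proves the claim.

Now fix a pair of cells as in the claim, and let $j$ be the larger of their two values of $F$. If both are heavy and $3j<k$, both boxes $z+B(2d)$ meet $G$, so $8d\le r$. The cluster of $G$ has diameter at least $r$, so both boxes contain a $(k-3j)$-seed. These two seed events are independent. By H\"older's inequality and (\ref{gauss}), the pair contributes at most
\[
C\sum_{j\ge0}e^{-cj^2}s_{k-3j}(2d)^{5/3}.
\]
By (\ref{seeds}) and (\ref{doubling}), $s_{k-3j}(2d)\le C^{j+1}(d/L_k)^{3/2}$. This also holds for $3j\ge k$, since $L_k\le C^k$. The pair thus contributes at most $C(d/L_k)^{5/2}$. There are at most $C(r/d)^2$ pairs at scale $d$, and summing over $d\le r$ ends the proof.
\end{proof}

The exponent $5/2$ exceeds 2, which allows a union bound over small cells.

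\begin{lemma}\label{tail}
Let $\lambda$ be a large power of two, and let $k$ be large given $\lambda$. With probability at least $1-1/\lambda$, every connected open subgraph of $B(\lambda L_k)$ of diameter at least $L_k$ has $\Phi\le k+C\ln^2\lambda$, and falls into components of barrier at most $k$ when at most $\lambda^{17}$ suitable edges are deleted.
\end{lemma}

\begin{proof}
Put $d=\lambda^{-7}L_k$. At most $C\lambda^{16}$ cells of scales between $d$ and $\lambda L_k$ are involved. By Lemma \ref{small} and (\ref{gauss}), the following holds outside an event of probability $C\lambda^{-3/2}$. No box $z+B(2d)$ among them contains a $k$-seed, and all these cells have $f\le C\ln\lambda$.

Then $\varphi<k$ at scale $d$, for every subgraph in the statement. Deleting the outgoing edges at this scale gives the second claim. Applying (\ref{cover}) at each of the $O(\ln\lambda)$ scales gives the first.
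\end{proof}

As a consequence, for every $\Lambda$ there is an integer $g$ such that
\begin{equation}\label{growth}
L_{k+g}\ge\Lambda L_k\qquad\text{for all large } k .
\end{equation}
Otherwise, with probability at least $c_1$, $B(2\Lambda L_k)$ would contain a connected open subgraph of diameter at least $L_k$ and barrier at least $k+g$. For large $g$ this contradicts Lemma \ref{tail}. In particular $e^{ck}\le L_k\le e^{Ck}$, in agreement with the logarithmic barriers of \cite{barriers}.

\section{Density of traps}\label{sec-density}

We now assemble plugs, screens and traps, with probabilities that do not depend on $k$.

\subsection{Gates}

Attach to $B(r)$ four \emph{zones}, which are squares of radius $r/4$. The open zones are centered at $(\pm r,0)$ and the dual zones at $(0,\pm r)$. Each zone contains a concentric \emph{target} of radius $r/8$.

A \emph{crossing} is a self-avoiding open path in $B(r)$ from the west target to the east target which avoids the dual zones. An open edge of $B(r/2)$ is a \emph{pass} if it is the only open edge crossed by some self-avoiding dual path in $B(r)$ that joins the other two targets and avoids the open zones. By planarity, every crossing uses every pass.

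We call $B(r)$ a \emph{gate} for a block $D\subset B(r/2)$ if both ports of $D$ are passes and some crossing traverses $D$ from left to right. We call it a \emph{plain gate} if it has a crossing and at least $cr^2\pi_4(r)$ passes, for a small fixed $c$. These events are increasing in the open zones and decreasing in the dual zones, so (E2) applies to them.

\begin{lemma}\label{amp}
There is $c_0>0$ with the following properties. Plain gates have probability at least $c_0$ at all large sizes. For any class of blocks, the probability $q(r)$ that $B(r)$ is a gate for a block of this class satisfies
\[
q(R)\ge c_0\min\{1,(R/r)^\eta q(r)\},\qquad R\ge128r .
\]
\end{lemma}

\begin{proof}
Let $A_z$ require three things. First, $z+B(r)$ is such a gate. Second, each of its zones contains a circuit of its own type around the target. Third, four arms in $B(R)$ join its targets to the corresponding targets of $B(R)$. Each arm must enter $z+B(r)$ only within its own zone, and avoid all zones of the other type.

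On $A_z$ the circuits connect the arms to the paths of the small gate. Its crossing thus extends to a crossing of $B(R)$, and its passes are passes of $B(R)$. So $B(R)$ is a gate for the same block.

The first bound in (\ref{moments}), with $j=4$, follows from (E1)--(E3). For the second, put $d=|z-z'|$. The event $A_z\cap A_{z'}$ implies two gates, four alternating arms from $2r$ to $d/3$ around each of them, and four alternating arms from $2d$ to $R/2$ around both. These events are independent. Now apply (\ref{PZ}).

For plain gates, take $r$ fixed, and ask only for a crossing and one pass in $z+B(r)$. Distinct $z$ give distinct passes, and (\ref{PZ}) applies again.
\end{proof}

\subsection{Drawing a prescribed graph}

Let $n$ be a power of two. Let $\Gamma\subset[-n,n]^2$ be a subgraph of $\Z^2$ made of the horizontal axis and of rectangular arrays whose bottom rows lie on it. We add a terminal edge at each end of the axis. To each edge we assign a type of gate that has probability at least $c_0$ at size $r$. Unless stated otherwise, it is the plain gate.

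\begin{lemma}\label{draw}
With probability at least $c(n)>0$, the box $B(128nr)$ is a gate for a block $D$ with the following properties.
\begin{itemize}
\item[(i)] $D$ consists of connected pieces indexed by the vertices of $\Gamma$, joined by single edges according to $\Gamma$.
\item[(ii)] Each edge of $\Gamma$ carries its prescribed gate. On a non terminal bridge of $\Gamma$, every pass of this gate is a cut edge of $D$.
\end{itemize}
Suppose moreover that $r=KL_k$ with $K\ge K_1$, and that $k$ is large given $n$ and $K$. Then, with probability at least $c(n,K)>0$, we also have the following, with $w=\lceil C\ln^2(nK)\rceil$ and $N=N(n,K)$.
\begin{itemize}
\item[(iii)] Every piece has $k\le\Phi\le k+w$, and at least $cr^2\pi_1(r)$ sites.
\item[(iv)] $D$ falls into components of barrier at most $k$ when at most $N$ suitable edges are deleted. At most $Nr^2\pi_4(r)$ of its edges have four alternating arms to distance $r/2$.
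\end{itemize}
\end{lemma}

\begin{proof}
Magnify $\Gamma$ by $32r$, and impose the following requirements. All corridors have width $r/8$ and enter a gate only within the appropriate zone.
\begin{itemize}
\item The prescribed gate sits at the middle of each edge, oriented along it, with circuits around its four targets.
\item Each vertex is surrounded by an open circuit between the radii $r$ and $2r$. Open crossings of straight corridors join this circuit to the nearest open targets of the adjacent gates.
\item Consider the squares of side $32r$ centered at the magnified sites of $[-n,n]^2$. Dual corridors run along their sides and are connected by dual circuits at the corners. On a side that carries a gate, they stop at its dual targets.
\item Open corridors join the terminal gates to the open targets of $B(128nr)$. Dual corridors join the top and the bottom of the picture to its dual targets.
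\end{itemize}
These are $O(n^2)$ requirements. Each has probability at least $c$ and involves a region of size $Cr$. By (E2), their intersection $\mathcal A$ has probability at least $e^{-Cn^2}$.

On $\mathcal A$, choose one pass in each gate. Around each vertex, the dual paths form a closed curve that winds once and crosses no open edge other than the chosen passes. Delete these passes, and define the piece of the vertex as the component of its circuit. It stays within distance $18r$ of the vertex. Each chosen pass is joined to the adjacent circuits by the two halves of a crossing. Hence the union $D$ of the pieces is a block and satisfies (i). Since the choice of passes was arbitrary, it satisfies (ii). The outer corridors make $B(128nr)$ a gate for $D$.

For (iii), add to $\mathcal A$ a $k$-seed and the event of (E4) in the box of radius $r$ around each vertex. These events are increasing, have probability at least $c$, and concern sites attached to the circuit.

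It remains to bound the barriers from above. Let $\mathcal B$ be an event in a box of radius $32r$, and let $\mathcal A'$ be the intersection of the requirements that do not involve this box. Only a bounded number of requirements are left out, so (E2) gives $\PP(\mathcal A)\ge c\,\PP(\mathcal A')$. Therefore
\[
\PP(\mathcal B\mid\mathcal A)\le
\frac{\PP(\mathcal B)\,\PP(\mathcal A')}{\PP(\mathcal A)}\le C\,\PP(\mathcal B),
\]
with $C$ independent of $n$. Each piece has diameter at least $r\ge L_k$. Apply Lemma \ref{tail} around each vertex, with $\lambda$ a large multiple of $n^2K$. Given $\mathcal A$, all pieces then have $\Phi\le k+w$ with probability at least $1/2$.

Finally, by Lemma \ref{tail} with a larger $\lambda$ and by Markov's inequality, (iv) fails with probability less than $\PP(\mathcal A)/4$ if $N$ is large.
\end{proof}

\subsection{Screens at all levels}

\begin{lemma}\label{screens}
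There are constants $K\ge K_1$ and $N_0$ with the following property. For large $k$ and all $r\ge KL_k$, the box $B(r)$ is, with probability at least $c_0$, a gate for a screen of level $k$. Its levels $a_j$ depend only on $k$, and its plug $W_0$ has at most $N_0$ sites.
\end{lemma}

\begin{proof}
Suppose that two classes of blocks have gates of probability at least $c_0$ at size $r$. Put them in series by Lemma \ref{draw}, with $\Gamma$ a short segment, and then apply Lemma \ref{amp}. Their concatenation has gates of probability at least $c_0$ at all sizes from $\Lambda r$ on. The constant $\Lambda$ does not depend on the two classes. Choose $g$ as in (\ref{growth}) for this $\Lambda$.

Next draw one array of $m$ rows, with $r=K_1L_{k'}$. Since $w=O(\ln^2m)$, we can fix $m$ with $m/2-w-10\ge g$. Given a large $a$, take $k'=a-w-m/2-6$. By Lemma \ref{array}, the block contains an $(a,a+g)$-plug in series. By Lemma \ref{amp}, such blocks have gates of probability at least $c_0$ at all sizes from $KL_a$ on, for some constant $K\ge K_1$.

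For $g$ consecutive large values of $k$, take a single $(k-g,k)$-plug as the screen. These plugs have bounded size, which defines $N_0$. Suppose now that the lemma holds at level $k$. At size $KL_k$, append a $(k,k+g)$-plug to the screen. This gives a screen of level $k+g$ at all sizes from $\Lambda KL_k$ on. Since $\Lambda KL_k\le KL_{k+g}$, the induction closes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $r=KL_k$, with $K$ as in Lemma \ref{screens}. Let $\Gamma$ carry three arrays shaped as in Lemma \ref{array}, of $2m$, $m$ and $2m$ rows, separated by several bridges. Place a screen of level $k$ on the bridge before each outer array, and a reversed one on the bridge after it. We can take $n=O(m)$, and so fix $m$ with $m>2w+20$.

Apply Lemma \ref{draw}, and let $S_+$, $S_0$ and $S_-$ be the plugs given by Lemma \ref{array}. We check that the block is a $(k,N)$-trap, with $N$ independent of $k$.

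Its size is $O(L_k^2)\le e^{Ck}$, and (T1) holds by construction. For $S_0$ we have $a=k+w+m/2+6$. The side blocks are chains of pieces, so by (B2) their barriers are at most $k+w+2\le a-2$. This is (T2). For the outer plugs,
\[
b'=k+2m-4\ \ge\ k+w+m+8\ \ge\ \Phi(S_0)+4 ,
\]
which together with (iv) gives (T3).

The plain gates on each side of $S_0$ give $n_\pm\ge cr^2\pi_4(r)$. Conversely, take a cut edge between $S_+$ and $S_-$. Both of its ends are joined to distance $r/2$ without using it. Any other open path between its ends must traverse $S_+$, and so go further than $r/2$. The edge therefore has four alternating arms to distance $r/2$, and (iv) gives (T4).

Thus, for $\ell=128nr$, the box $B(\ell)$ is with probability at least $c$ a gate for a trap with $|S_0|\ge cr^2\pi_1(r)$. Now let $R\ge4\ell$ be any finite radius. Add an open circuit in the east zone, a corridor from the east target to $\partial B(4\ell)$, a circuit in $B(4\ell)\setminus B(2\ell)$, and an arm from $B(2\ell)$ to $\partial B(2R)$. By (E2), the trap is present and joined to $\partial B(2R)$ with probability at least $c\,\pi_1(\ell,2R)$.

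Call a site $x$ \emph{good} if it belongs to the plug $S_0$ of a $(k,N)$-trap contained in $x+B(2\ell)$. Count the good sites of $B(\ell)$ that are connected to distance $R$. By translation invariance and (E3),
\[
|B(\ell)|\ \PP\big(0\text{ is good},\ 0\leftrightarrow\partial B(R)\big)
\ \ge\ c\,r^2\pi_1(r)\,\pi_1(\ell,2R)\ \ge\ c\,\ell^2\,\pi_1(R).
\]
Hence $\PP_R(0\text{ is good})\ge c$. This event is local, so the bound extends to $R=\infty$. Proposition \ref{response} completes the proof. \qed

\section{Conclusions}

We have proved that coarsening on critical percolation clusters keeps a long-term memory at all scales. In every window of $M$ barrier levels, a fixed fraction of the sites passes through an age at which its response is of order one, at time lags comparable with that age. This holds for the thermoremanent and the zero-field-cooled experiments. It holds for linear response on arbitrarily large finite clusters, and for all fields $h=uT$ with $0<u\le1$ on the infinite cluster. The response is carried by walls that move between bottlenecks, as anticipated in \cite{BM,BCCV}. The existence of these walls, which was an assumption in \cite{BCCV}, is derived here from the quench itself.

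Several questions remain open. We take $T\to0$ at fixed $k$, and give no estimate at a fixed temperature. Different sites respond at different ages, so our bound on the averaged response is uniform in $k$ only after integration over $\ln t$. At a single age it loses a factor $k^2$, which is of order $\ln^2L_k$. We do not prove that the fluctuation-dissipation plot converges, nor that $X_0<1$. Finally, the uniform field applied to the antiferromagnet in \cite{BM} also involves non local responses of alternating sign, which our monotonicity arguments do not control.

\end{document}
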